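\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aQ}{\alpha_{\mathrm{Q}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Orthonormal bases with an orthogonal pair\\ among any four vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s asked for the largest number of vectors in $\R^d$ such that any $k+1$ of them contain an orthogonal pair. For $k=2$ the answer is $2d$, by a theorem of Rosenfeld, and for $k=3$ it is known to be $O(d^{4/3})$. We prove that for $k=3$ it is at least $d^{7/6}/4$. The construction is explicit and consists of complete bases: for every power of two $q$, we give $q$ orthonormal bases of $\R^{q^6}$ whose union contains no four pairwise non-orthogonal vectors. It follows that a graph on $n$ vertices can have independence number $3$ and quantum independence number $n^{1/7}$. The constant $3$ is optimal, since the two parameters agree whenever the independence number is at most $2$.
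\end{abstract}

\section{Introduction}

A set of nonzero vectors in $\R^d$ is called \emph{$k$-nearly orthogonal} if any $k+1$ of its members contain an orthogonal pair. Such sets arise in the study of orthonormal representations of graphs, the Lov\'asz theta function and matrices of low rank; see \cite{Pudlak,BLS,Balla} and the references given there.

Let $M_k(d)$ be the largest size of a $k$-nearly orthogonal set in $\R^d$. The problem of determining $M_k(d)$ goes back to Erd\H{o}s, see \cite{Rosenfeld,NR}. A union of $k$ disjoint orthonormal bases shows that $M_k(d)\geq kd$, and clearly $M_1(d)=d$. Rosenfeld proved that this example is also optimal for $k=2$. Other proofs were given by Pudl\'ak \cite{Pudlak} and Deaett \cite{Deaett}.

\begin{theorem}[\cite{Rosenfeld}]\label{thm:Rosenfeld}
We have $M_2(d)=2d$ for every $d\geq 1$.
\end{theorem}

For larger $k$, F\"uredi and Stanley \cite{FS} showed that $kd$ is not always the right answer. Alon and Szegedy \cite{AS} then used random tensor products to prove that
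\begin{equation}\label{eq:AS}
M_k(d)\geq d^{\,c\log k/\log\log k}
\end{equation}
for an absolute constant $c>0$ and all $d$ that are large in terms of $k$. The bound \eqref{eq:AS} is superlinear in $d$ once $k$ is sufficiently large. A bipartite form of it was obtained by Balla \cite{Balla}, and analogues over finite fields appear in \cite{CH,HMMW}. In the other direction, Balla, Letzter and Sudakov proved the following.

\begin{theorem}[\cite{BLS}]\label{thm:BLS}
For every fixed $k\geq 2$, we have $M_k(d)=O(d^{(k+1)/3})$.
\end{theorem}

In the first case not covered by Theorem \ref{thm:Rosenfeld}, this gives $M_3(d)=O(d^{4/3})$, while the published lower bounds for $M_3(d)$ that we know of are linear in $d$. Our main result closes half of the gap between the exponents $1$ and $4/3$.

\begin{theorem}\label{thm:main}
Let $q\geq 2$ be a power of two. There exist $q$ orthonormal bases of $\R^{q^6}$ such that
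\begin{itemize}
\item[(i)] vectors from different bases have inner product $0$ or $\pm q^{-2}$;
\item[(ii)] any four vectors in the union of the bases contain an orthogonal pair.
\end{itemize}
Moreover, $M_3(d)\geq \frac14 d^{7/6}$ for every $d\geq 1$.
\end{theorem}

We do not determine the true order of $M_3(d)$. Its exponent remains between $7/6$ and $4/3$.

The fact that our vectors form complete bases has a consequence that does not follow from their number alone. Cubitt, Leung, Matthews and Winter \cite{CLMW} used Kochen--Specker sets to show that shared entanglement can increase the number of messages sent without error in one use of a classical channel. Without entanglement, this number is the independence number $\alpha(G)$ of the confusability graph $G$ of the channel. With entanglement, it is at least the quantum independence number $\aQ(G)$ of Man\v{c}inska and Roberson \cite{MR}, whose definition we recall in Section \ref{subsec:graphs}. Further separations were found in \cite{MSS}. We show that $\aQ$ can be polynomially large at the first value of $\alpha$ where any separation is possible.

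\begin{theorem}\label{thm:quantum}
For every power of two $q\geq 4$, there is a graph $G$ on $n=q^7$ vertices with
\[
\alpha(G)=3\qquad\text{and}\qquad \aQ(G)=n^{1/7}.
\]
On the other hand, every graph $G$ with $\alpha(G)\leq 2$ satisfies $\aQ(G)=\alpha(G)$.
\end{theorem}

The second assertion is an elementary trace argument, included to show that the first is sharp in $\alpha$.

The proof of Theorem \ref{thm:main} has two steps. The coordinates of $\R^{q^6}$ are indexed by symmetric biquadratic polynomials over $\F_q$, and each vector is supported on a three-dimensional affine subspace, which we call a cell. We first show that four cells which meet pairwise have a common point. We then examine the phases of the four vectors at that point. Pairwise non-orthogonality forces their derivatives to fit together into another symmetric biquadratic polynomial. In characteristic two, one derivative can be prescribed for a whole basis at once, and we prescribe it so that no such polynomial exists.

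Both steps rest on one interpolation property of symmetric polynomials, which is familiar from key distribution schemes \cite{Blom,Blundo}. The freedom to prescribe a derivative comes from the classical isomorphism between the generalized quadrangles $Q(4,q)$ and $W(q)$ for even $q$, given by projection from the nucleus \cite{PT}. The closest earlier constructions known to us are parity proofs of the Kochen--Specker theorem. For instance, Mermin's pentagram \cite{Mermin} yields five bases of $\R^8$ from which one cannot choose five pairwise non-orthogonal vectors. By a theorem of Arkhipov \cite{Arkhipov}, a parity proof in which every observable lies in exactly two contexts needs a non-planar intersection graph, and hence at least five contexts. Our obstruction already applies to every four of the bases. The proofs below are self-contained.

\section{Preliminaries}

\subsection{Notation and definitions}

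Graphs are finite and simple. We write $u\sim v$ if the vertices $u$ and $v$ are adjacent, and $\alpha(G)$ for the independence number of $G$. The \emph{orthogonality graph} of a set $X$ of nonzero vectors has vertex set $X$, with $u\sim v$ if and only if $\langle u,v\rangle=0$. Thus $X$ is $k$-nearly orthogonal exactly when its orthogonality graph has independence number at most $k$.

Throughout, $q\geq 2$ is a power of two and $\F=\F_q$. Addition and subtraction in $\F$ coincide, and $z\mapsto z^2$ is a bijection of $\F$. Let $\Tr:\F\to\F_2$ be the trace, and put $\psi(z)=(-1)^{\Tr(z)}$. Then $\psi(z+z')=\psi(z)\psi(z')$, and
\begin{equation}\label{eq:character}
\sum_{\lambda\in\F}\psi(c\lambda)=
\begin{cases}
q & \text{if } c=0,\\
0 & \text{if } c\neq 0.
\end{cases}
\end{equation}

\subsection{Connection between orthonormal bases and graphs}\label{subsec:graphs}

Let $G=(V,E)$ be a graph. Following \cite{MR}, the \emph{quantum independence number} $\aQ(G)$ is the largest $t$ for which there exist an integer $D\geq 1$ and orthogonal projections $P^i_v$ on $\mathbb{C}^D$, for $1\leq i\leq t$ and $v\in V$, such that
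\begin{align}
&\sum_{v\in V}P^i_v=I\quad\text{for every } i,\label{eq:Q1}\\
&P^i_uP^j_v=0\quad\text{whenever } i\neq j,\text{ and } u=v \text{ or } u\sim v.\label{eq:Q2}
\end{align}
Projections that sum to the identity are mutually orthogonal, so \eqref{eq:Q1} gives $P^i_uP^i_v=0$ for $u\neq v$. The next two lemmas are standard, and we prove them for completeness.

\begin{lemma}\label{lemma:bases}
Let $G$ be the orthogonality graph of the union of $t$ pairwise disjoint orthonormal bases $\mathcal{B}_1,\ldots,\mathcal{B}_t$ of $\R^d$. Then $\aQ(G)=t$.
\end{lemma}

\begin{proof}
Put $P^i_v=vv^{\top}$ for $v\in\mathcal{B}_i$ and $P^i_v=0$ otherwise. These projections satisfy \eqref{eq:Q1} and \eqref{eq:Q2}, so $\aQ(G)\geq t$.

Conversely, suppose that projections $P^i_v$ on $\mathbb{C}^D$, with $1\leq i\leq s$, satisfy \eqref{eq:Q1} and \eqref{eq:Q2}. Each $\mathcal{B}_j$ is a clique of $G$. Hence, for fixed $j$, the projections $P^i_v$ with $1\leq i\leq s$ and $v\in\mathcal{B}_j$ are mutually orthogonal, and their traces sum to at most $D$. Summing over $j$ and using \eqref{eq:Q1}, we get $sD\leq tD$.
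\end{proof}

\begin{lemma}\label{lemma:three}
Every graph $G$ satisfies $\min\{3,\aQ(G)\}\leq\alpha(G)\leq\aQ(G)$.
\end{lemma}

\begin{proof}
An independent set $\{v_1,\ldots,v_t\}$ gives a solution of \eqref{eq:Q1} and \eqref{eq:Q2} with $D=1$, by taking $P^i_v=1$ exactly when $v=v_i$. This proves the second inequality.

Suppose that $\aQ(G)\geq 3$. By \eqref{eq:Q1},
\[
D=\sum_{u,v,w\in V}\tr\left(P^1_uP^2_vP^3_w\right),
\]
so some term is nonzero. For that term, none of $P^1_uP^2_v$, $P^2_vP^3_w$ and $P^3_wP^1_u$ vanishes. By \eqref{eq:Q2}, the vertices $u,v,w$ are distinct and pairwise non-adjacent. If $\aQ(G)=2$, the same argument applies to $\tr(P^1_uP^2_v)$. The case $\aQ(G)\leq1$ is trivial.
\end{proof}

\subsection{Symmetric polynomials and cells}

Let $\mathcal{P}$ be the space of polynomials $w(y)\in\F[y]$ of degree at most $2$. Let $\Omega$ be the space of polynomials $S(x,y)\in\F[x,y]$ of degree at most $2$ in each variable that satisfy $S(x,y)=S(y,x)$. These are formal polynomials, so $|\mathcal{P}|=q^3$ and $|\Omega|=q^6$.

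\begin{lemma}\label{lemma:interpolation}
Let $a_1,a_2,a_3,a_4\in\F$ be distinct, and let $w_1,w_2,w_3,w_4\in\mathcal{P}$ satisfy
\[
w_i(a_j)=w_j(a_i)\qquad\text{for all } i\neq j.
\]
Then there exists $S\in\Omega$ with $S(a_i,y)=w_i(y)$ for $1\leq i\leq 4$.
\end{lemma}

\begin{proof}
Let $L_1,L_2,L_3$ be the Lagrange polynomials of degree $2$ for the nodes $a_1,a_2,a_3$, and put
\[
S(x,y)=\sum_{i,j=1}^3 w_i(a_j)L_i(x)L_j(y).
\]
By the hypothesis, $S\in\Omega$. For $i\leq 3$, the polynomials $S(a_i,y)$ and $w_i(y)$ agree at $a_1,a_2,a_3$, so they are equal. Consequently, for $j\leq 3$,
\[
S(a_4,a_j)=S(a_j,a_4)=w_j(a_4)=w_4(a_j).
\]
Thus $S(a_4,y)$ and $w_4(y)$ also agree at three points, and they are equal.
\end{proof}

For $a\in\F$ and $w\in\mathcal{P}$, we define the \emph{cell}
\[
C(a,w)=\{S\in\Omega: S(a,y)=w(y)\}.
\]
For fixed $a$, the cells $C(a,w)$ partition $\Omega$. For distinct $a,b\in\F$, put
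\[
D_{ab}=D_{ba}=(x+a)(y+a)(x+b)(y+b)\in\Omega.
\]

\begin{lemma}\label{lemma:cells}
Let $a\in\F$ and $w\in\mathcal{P}$.
\begin{itemize}
\item[(1)] The formula
\begin{equation}\label{eq:coordinates}
S=w(x)+w(y)+w(a)+(x+a)(y+a)\bigl(t_0+t_1(x+y)+t_2xy\bigr)
\end{equation}
defines a bijection between the triples $t=(t_0,t_1,t_2)\in\F^3$ and the points $S\in C(a,w)$. We call $t$ the coordinates of $S$ in $C(a,w)$.
\item[(2)] Let $b\neq a$ and $w'\in\mathcal{P}$, and suppose that $S\in C(a,w)\cap C(b,w')$. Then $w(b)=w'(a)$, and
\[
C(a,w)\cap C(b,w')=\{S+\lambda D_{ab}:\lambda\in\F\}.
\]
\item[(3)] Let $b\neq a$. If $S\in C(a,w)$ has coordinates $t$, then $S+\lambda D_{ab}$ lies in $C(a,w)$ and has coordinates $t+\lambda(b^2,b,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $R\in\Omega$ satisfies $R(a,y)=0$, then $x+a$ divides $R$. By symmetry, so does $y+a$. Hence $R=(x+a)(y+a)T$, where $T$ is symmetric and has degree at most $1$ in each variable. Such a $T$ can be written uniquely as $t_0+t_1(x+y)+t_2xy$. Since $w(x)+w(y)+w(a)$ lies in $C(a,w)$, this proves (1).

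For (2), we have $w(b)=S(a,b)=S(b,a)=w'(a)$. The difference $R$ of two points of the intersection satisfies $R(a,y)=R(b,y)=0$. It is therefore divisible by each of the four linear factors of $D_{ab}$, and comparing degrees shows that it is a scalar multiple of $D_{ab}$. Conversely, adding a multiple of $D_{ab}$ preserves both cells.

Finally, (3) follows from $(x+b)(y+b)=b^2+b(x+y)+xy$.
\end{proof}

\section{Proofs}

We construct the bases in Section \ref{subsec:construction}, and then prove Theorems \ref{thm:main} and \ref{thm:quantum}.

\subsection{The bases and their inner products}\label{subsec:construction}

We identify $\R^{q^6}$ with the space of real functions on $\Omega$, equipped with the standard inner product. For $a\in\F$ and $u=(u_0,u_1,u_2)\in\F^3$, define $f_{a,u}:\F^3\to\F$ by
\begin{equation}\label{eq:phase}
f_{a,u}(t)=a^3t_1+u_0t_0+u_1\left(t_0t_2+t_1^2\right)+u_2t_2.
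\end{equation}
For $w\in\mathcal{P}$, define the vector $v_{a,w,u}$ by
\[
v_{a,w,u}(S)=
\begin{cases}
q^{-3/2}\,\psi\bigl(f_{a,u}(t)\bigr) & \text{if } S\in C(a,w) \text{ has coordinates } t,\\
0 & \text{if } S\notin C(a,w).
\end{cases}
\]
Its support is exactly $C(a,w)$. Put $\mathcal{B}_a=\{v_{a,w,u}: w\in\mathcal{P},\ u\in\F^3\}$.

\begin{lemma}\label{lemma:orthonormal}
For every $a\in\F$, the $q^6$ vectors $v_{a,w,u}$ form an orthonormal basis of $\R^{q^6}$.
\end{lemma}

\begin{proof}
Vectors with different $w$ have disjoint supports. For two vectors with the same $w$, the terms $a^3t_1$ cancel, and we get
\[
\langle v_{a,w,u},v_{a,w,u'}\rangle
=q^{-3}\sum_{t\in\F^3}\psi\Bigl((u_0+u_0')t_0+(u_1+u_1')(t_0t_2+t_1^2)+(u_2+u_2')t_2\Bigr).
\]
Since squaring is a bijection of $\F$, the map $t\mapsto(t_0,\,t_0t_2+t_1^2,\,t_2)$ is a bijection of $\F^3$. After this change of variables, \eqref{eq:character} shows that the inner product is $1$ if $u=u'$ and $0$ otherwise.
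\end{proof}

Let $v=v_{a,w,u}$, and let $S\in C(a,w)$ have coordinates $t$. We define the \emph{slope polynomial} of $v$ at $S$ to be
\begin{equation}\label{eq:slope}
g_{v,S}(y)=(u_0+u_1t_2)\,y^2+a^3y+(u_2+u_1t_0)\in\mathcal{P}.
\end{equation}
The essential point is that its coefficient of $y$ depends only on $a$.

\begin{lemma}\label{lemma:slope}
Let $v\in\mathcal{B}_a$, and let $S$ lie in the support of $v$. For all $b\in\F\setminus\{a\}$ and $\lambda\in\F$, we have
\[
v(S+\lambda D_{ab})=v(S)\,\psi\bigl(\lambda\, g_{v,S}(b)\bigr).
\]
\end{lemma}

\begin{proof}
Write $v=v_{a,w,u}$, and let $t$ be the coordinates of $S$. By Lemma \ref{lemma:cells}(3), the coordinates of $S+\lambda D_{ab}$ are $t'=(t_0+\lambda b^2,\ t_1+\lambda b,\ t_2+\lambda)$. In characteristic two,
\begin{align*}
t_0't_2'+(t_1')^2
&=t_0t_2+\lambda t_0+\lambda b^2t_2+\lambda^2b^2+t_1^2+\lambda^2b^2\\
&=t_0t_2+t_1^2+\lambda(t_0+b^2t_2).
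\end{align*}
Substituting into \eqref{eq:phase} gives
\[
f_{a,u}(t')=f_{a,u}(t)+\lambda\bigl(a^3b+u_0b^2+u_1(t_0+b^2t_2)+u_2\bigr)
=f_{a,u}(t)+\lambda\,g_{v,S}(b).
\]
Applying $\psi$ proves the lemma.
\end{proof}

We can now compute the inner products between different bases.

\begin{lemma}\label{lemma:inner}
Let $a\neq b$, $v\in\mathcal{B}_a$ and $v'\in\mathcal{B}_b$. If the supports of $v$ and $v'$ are disjoint, then $\langle v,v'\rangle=0$. Otherwise, for every point $S$ in both supports,
\[
|\langle v,v'\rangle|=
\begin{cases}
q^{-2} & \text{if } g_{v,S}(b)=g_{v',S}(a),\\
0 & \text{if } g_{v,S}(b)\neq g_{v',S}(a).
\end{cases}
\]
\end{lemma}

\begin{proof}
The first assertion is clear. In the second case, Lemma \ref{lemma:cells}(2) shows that the supports meet in the line $\{S+\lambda D_{ab}:\lambda\in\F\}$. We apply Lemma \ref{lemma:slope} to both vectors, using $D_{ab}=D_{ba}$, and obtain
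\[
\langle v,v'\rangle=v(S)v'(S)\sum_{\lambda\in\F}\psi\Bigl(\lambda\bigl(g_{v,S}(b)+g_{v',S}(a)\bigr)\Bigr).
\]
Since $|v(S)v'(S)|=q^{-3}$, the result follows from \eqref{eq:character}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take the $q$ bases $\mathcal{B}_a$, $a\in\F$. They are orthonormal by Lemma \ref{lemma:orthonormal}, and they satisfy (i) by Lemma \ref{lemma:inner}. In particular, they are pairwise disjoint and contain $q^7$ vectors in total.

To prove (ii), suppose that four distinct vectors $v_1,v_2,v_3,v_4$ of the union are pairwise non-orthogonal. Let $v_i\in\mathcal{B}_{a_i}$ have support $C(a_i,w_i)$. Distinct vectors of one basis are orthogonal, so $a_1,a_2,a_3,a_4$ are distinct. We reach a contradiction in two steps.

Step 1. The four supports have a common point. Indeed, any two of them meet, because the corresponding vectors are not orthogonal. By Lemma \ref{lemma:cells}(2), we have $w_i(a_j)=w_j(a_i)$ for all $i\neq j$. Lemma \ref{lemma:interpolation} then gives a point $S\in\Omega$ that lies in $C(a_i,w_i)$ for every $i$.

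Step 2. Let $g_i=g_{v_i,S}\in\mathcal{P}$ be the slope polynomials at this common point. By Lemma \ref{lemma:inner}, we have $g_i(a_j)=g_j(a_i)$ for all $i\neq j$. A second application of Lemma \ref{lemma:interpolation} gives $H\in\Omega$ with
\[
H(a_i,y)=g_i(y)\qquad\text{for } 1\leq i\leq 4.
\]
Write $H(x,y)=h_0(x)+h_1(x)y+h_2(x)y^2$, where each $h_j$ has degree at most $2$. Comparing the coefficients of $y$ and using \eqref{eq:slope}, we obtain
\[
h_1(a_i)=a_i^3\qquad\text{for } 1\leq i\leq 4.
\]
Thus the monic cubic $x^3+h_1(x)$ has four distinct roots, which is impossible. This proves (ii).

It remains to bound $M_3(d)$. For $d<64$, a single orthonormal basis already has $d\geq\frac14d^{7/6}$ vectors. For $d\geq 64$, let $q$ be the largest power of two with $q^6\leq d$, and put $r=\lfloor d/q^6\rfloor$. Then $q>\frac12d^{1/6}$ and $rq^6>\frac12d$. Place a copy of the above system in each of $r$ mutually orthogonal subspaces of $\R^d$ of dimension $q^6$. Four pairwise non-orthogonal vectors would have to lie in a single copy, which (ii) excludes. Therefore
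\[
M_3(d)\geq rq^7>\tfrac14\,d^{7/6}.\qedhere
\]
\end{proof}

\begin{remark}
After multiplication by $q^{3/2}$, the vectors have entries $0,\pm1$, squared length $q^3$, and mutual inner products $0,\pm q$. Hence the same bound holds, with non-isotropic vectors and the standard bilinear form, over every field of characteristic different from two.
\end{remark}

\subsection{Proof of Theorem \ref{thm:quantum}}

\begin{proof}[Proof of Theorem \ref{thm:quantum}]
Let $G$ be the orthogonality graph of $\bigcup_{a\in\F}\mathcal{B}_a$. It has $n=q^7$ vertices, and Lemma \ref{lemma:bases} gives $\aQ(G)=q=n^{1/7}$. By Theorem \ref{thm:main}(ii), we have $\alpha(G)\leq3$. Since $q\geq4$, Lemma \ref{lemma:three} gives $\alpha(G)\geq 3$.

Now let $G$ be any graph with $\alpha(G)\leq 2$. By Lemma \ref{lemma:three}, we have $\min\{3,\aQ(G)\}\leq 2$, so this minimum equals $\aQ(G)$. The same lemma then gives $\aQ(G)=\alpha(G)$.
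\end{proof}

\section{Concluding remarks}

Theorems \ref{thm:BLS} and \ref{thm:main} give
\[
\tfrac14\,d^{7/6}\leq M_3(d)=O(d^{4/3}),
\]
and the main remaining question is which exponent is correct. The proof of the upper bound shows where our construction has room to spare. We recall the argument, which uses an estimate going back to Konyagin \cite{Konyagin}; see also \cite{BLS}.

Let $X$ be a $3$-nearly orthogonal set of $n$ unit vectors in $\R^d$, each of which is non-orthogonal to at most $\Delta$ others. Fix $v\in X$. The other vectors that are not orthogonal to $v$ form a $2$-nearly orthogonal set, so their Gram matrix $A$ satisfies $\tr\bigl((A-I)^3\bigr)=0$. All eigenvalues of $A-I$ are at least $-1$, and hence the largest eigenvalue of $A$ is at most $1+\Delta^{1/3}$. It follows that
\[
\frac{n^2}{d}\leq\sum_{u,v\in X}\langle u,v\rangle^2\leq n\left(2+\Delta^{1/3}\right).
\]
By Theorem \ref{thm:Rosenfeld}, we may take $\Delta=2d$. A system of size comparable to $d^{4/3}$ must therefore contain a vector that is non-orthogonal to a number of others comparable to $d$. In our system, Theorem \ref{thm:main}(i) shows that each vector is non-orthogonal to exactly $(q-1)q^4<d^{5/6}$ others. This sparsity reflects the fact that most pairs of cells are disjoint, which is what makes Step 1 work. We have not found a denser construction that avoids it.

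There is also a related problem about distances. Dividing our vectors by $\sqrt2$ gives at least $\frac14d^{7/6}$ points in $\R^d$ such that among any four, two are at distance $1$. With three points in place of four, one obtains the almost-equidistant sets of \cite{BPSSV}. Their size is $O(d^{4/3})$ by a theorem of Kupavskii, Mustafa and Swanepoel \cite{KMS}, and it is conjectured to be $O(d)$ \cite{Polyanskii}. Our method does not decide this conjecture. By Theorem \ref{thm:Rosenfeld}, a counterexample cannot be obtained simply by rescaling a nearly orthogonal set.

\end{document}
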